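\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbb{P}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\Q{\mathcal{Q}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\Sc{\mathbb{S}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\bt{$\blacktriangleright$\ }
\title{\bf Exact convergence rate of the occupation measure in mean Wasserstein distance under conditional convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{PP}, Pag\`es and Panloup bounded $\E\,\W_p^p(\nu_t,\nu)$ for the occupation measure $\nu_t$ of an $\R^d$-valued process with bounded $q$-moments whose conditional distributions approach $\nu$ in total variation at rate $t^{-2\gamma}$. We determine the exact worst-case order of this quantity under their assumption, for all $p,q,d,\gamma$, logarithmic factors included. The rate of independent samples turns out to persist under long memory. The proof also removes the logarithm from the Fournier--Guillin bound in the critical case $p=d/2$, $d\ge3$, which seems to be new even for independent samples. We give applications to Markov processes and to fractional SDEs.
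\end{abstract}

\section{Introduction}

This paper gives the optimal form of the general criterion of Pag\`es and Panloup \cite[Theorem~2.5]{PP} for the convergence of the occupation measure $\nu_t=\frac1t\int_0^t\delta_{X_s}ds$ of a process which need be neither stationary nor Markovian.

For $p>0$ and two measures $\mu,\nu$ on $\R^d$ with the same finite mass, $\W_p^p(\mu,\nu)$ is the infimum of $\int|x-y|^p\pi(dx,dy)$ over their couplings $\pi$. Throughout, $0<p<q<\infty$ and
\[
\kappa=\frac pd\wedge\frac12,\qquad \eta=1-\frac pq .
\]
Building on~\cite{DSS}, Fournier and Guillin~\cite{FG} proved that the empirical measure of an i.i.d.\ $n$-sample with a finite $q$-moment, $\eta>\kappa$, has mean cost $O(n^{-\kappa})$, with an extra factor $\log n$ when $p=d/2$ (see also~\cite{F}). In~\cite{PP}, independence is replaced by the condition
\[
\mathbf C_{\rm TV}(\gamma):\qquad \|\L(X_t|\F_s)-\nu\|\le\Upsilon_{t,s}\,e(t-s),\qquad \int_0^te(u)du=O(t^{1-2\gamma}),
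\]
where $\|\cdot\|$ is the total variation norm, $e$ is bounded, $\gamma\in(0,\frac12]$, and $\Upsilon_{t,s}$ and $X_t$ are bounded in $L^q$, $q>1$. Outside critical cases, the conclusion there is that $\E\,\W_p^p(\nu_t,\nu)$ decays with exponent
\begin{equation}\label{old}
2\gamma\,\min\Big(\frac pd\cdot\frac q{q+1},\ \frac12,\ \frac{q-p}{q+1}\Big).
\end{equation}
Our results are the following.

\noindent$\bullet$ Under the same assumption, the exponent can be raised to
\begin{equation}\label{new}
\min\Big(\frac pd,\ \frac12,\ \frac{2\gamma(q-p)}{q\vee(1+2\gamma q)}\Big).
\end{equation}
In particular, if $2\gamma>\kappa$ and $q$ is large enough, one gets exactly the rate of independent samples.

\noindent$\bullet$ This is optimal. For every value of the parameters, including the critical ones, stationary processes attain our bound up to a constant factor.

\noindent$\bullet$ When $p=d/2$ and $d\ge3$, the logarithm of~\cite{FG} can be dropped. For instance, $\E\,\W_2^2=O(n^{-1/2})$ for an i.i.d.\ sample from any distribution on $\R^4$ with a moment of order $q>4$.

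Besides~\cite{PP}, the closest results concern stationary mixing sequences. Dedecker and Merlev\`ede~\cite{DM} treat $d=1$. Deb and Mukherjee~\cite{DeM} observed that i.i.d.\ rates may survive long-range dependence. For $\beta$-mixing coefficients $O(k^{-a})$, $a<1$, and bounded support, their maximal inequality gives the exponent $\frac1d\wedge\frac a{1+a}$ for $\W_1$. This is the limit $r\to1$, $q\to\infty$ of the exponent in Theorem~\ref{upper}. For Markov processes, see also~\cite{SWWZ,WWZ}.

The proof in~\cite{PP} uses a single covariance bound on $\nu_t(A)$. We split $\nu_t$ instead into pieces indexed by a time scale, each of which behaves like the empirical measure of independent points. The splitting combines a dyadic martingale decomposition, in the spirit of~\cite{MW,PU}, with truncation at quantiles, as in~\cite{Rio}. For a single bounded observable of a fractional SDE, a martingale decomposition was already combined with conditional total variation bounds in~\cite{ANPS}. The case $p=d/2$ requires in addition a refinement of the dyadic transport bound of~\cite{DSS,FG}, which we obtain by a stopping-time argument of Calder\'on--Zygmund type.

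Section~\ref{s2} states the results and their applications. Section~\ref{s3} contains the transport estimates. The upper bounds are proved in Sections~\ref{s4} and~\ref{s5}, and the lower bounds in Section~\ref{s6}.

\paragraph{Notation}
$\bullet$ For a signed measure $\xi$, $|\xi|$ is its variation measure and $\|\xi\|=|\xi|(\R^d)$. If $\xi$ is random, $\E|\xi|$ is the measure $A\mapsto\E[|\xi|(A)]$. The norm of $L^r(\P)$ is $\|\cdot\|_r$.

\noindent$\bullet$ The symbols $\lesssim,\gtrsim,\asymp$ hide constants depending only on the fixed parameters.

\noindent$\bullet$ For $t\ge1$,
\[
\tau(t)=\begin{cases}t^{-1/2}(1+\log t)&\text{if }(p,d)=(\frac12,1),\\
t^{-1/2}(1+\log t)^{1/2}&\text{if }(p,d)=(1,2),\\
t^{-\kappa}&\text{otherwise.}\end{cases}
\]

\section{Main Results}\label{s2}
\subsection{An abstract bound for adapted sequences}

Let $X_0,\dots,X_{n-1}$ be $\R^d$-valued and adapted to a filtration $(\G_k)_{k\in\mathbb Z}$ which is trivial for $k<0$. Set $\hat\mu=\frac1n\sum_k\delta_{X_k}$, $\mu=\E\hat\mu$, $J=\lfloor\log_2n\rfloor$ and $L_i=2^i-1$. The dependence at lag $L_i$ is measured by
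\[
Y_{k,i}=\L(X_k|\G_{k-L_i})-\L(X_k),\qquad
z_i(v)=\inf\Big\{z\ge0:\ \frac1n\sum_k\P(\|Y_{k,i}\|>z)\le v\Big\},\quad v>0 .
\]
The quantile function $z_i$ is non-increasing, bounded by $2$, and zero on $[1,\infty)$. For $0\le j\le J$, put
\[
m_j=2^{-j}+\sum_{i=0}^J\int_0^{2^{i-j}}z_i(v)\,dv .
\]
One may think of $m_j$ as the mass carried by the fluctuations that occur at most once every $2^j$ steps.

\begin{thm}\label{abs}
There is a constant $C=C_{p,q,d}$ such that
\[
\E\,\W_p^p(\hat\mu,\mu)\le C\,\mu(|\cdot|^q)^{p/q}\Big(\sum_{j=0}^Jm_j\,\tau(2^{J-j})^{1/\eta}\Big)^{\eta}.
\]
\end{thm}

The proof is given in Section~\ref{s4}. For independent variables and their natural filtration, $z_i=0$ for $i\ge1$, so $m_j\le3\cdot2^{-j}$. Since $\tau(2^{J-j})\le2^{\kappa j}\tau(2^J)$, we obtain the following.

\begin{cor}[Independent samples]\label{iid}
If the $X_k$ are independent and $\eta>\kappa$, then $\E\,\W_p^p(\hat\mu,\mu)\lesssim\mu(|\cdot|^q)^{p/q}\tau(n)$. In particular, the rate is $n^{-1/2}$ when $d\ge3$, $p=d/2$ and $q>d$.
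\end{cor}

\subsection{The general criterion and its optimality}

Let $(X_t)_{t\ge0}$ be right continuous and $(\F_t)$-adapted, and let $\nu$ be a probability on $\R^d$. For $a\in(0,1]$ and $r\in(1,\infty)$, set
\[
\theta(u)=\sup_{s\ge0}\big\|\,\|\L(X_{s+u}|\F_s)-\nu\|\,\big\|_r
\]
and consider the assumption, with finite constants $\Lambda$ and $M$,
\[
\mathbf C(a,q,r):\qquad \int_0^t\theta(u)du\le\Lambda t^{1-a}\ \text{ for all }t\ge1,\qquad \sup_{t\ge0}\E|X_t|^q\le M.
\]
Condition $\mathbf C_{\rm TV}(\gamma)$ is exactly $\mathbf C(2\gamma,q,q)$. Indeed, it implies $\theta\le Ce$; conversely, take $e=\theta$ and let $\Upsilon$ be the corresponding ratio. Define
\[
a_*=1-\frac1r,\qquad \alpha=a\wedge\frac{ar}{1+ar},\qquad
\chi=\begin{cases}1+a&\text{if }a=a_*,\\1-\alpha&\text{if }a=1,\\1&\text{otherwise.}\end{cases}
\]
Thus $\alpha=a$ if $a\le a_*$, while $a_*<\alpha=\frac{ar}{1+ar}<a$ if $a>a_*$. Finally, let
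\[
\mathcal R(t)=\begin{cases}
\tau(t)&\text{if }\alpha\eta>\kappa,\\
\tau(t)(1+\log t)^{\chi\eta}&\text{if }\alpha\eta=\kappa,\\
t^{-\alpha\eta}&\text{if }\alpha\eta<\kappa\text{ and }a\ne a_*,\\
t^{-\alpha\eta}(1+\log t)^\eta&\text{if }\alpha\eta<\kappa\text{ and }a=a_*.
\end{cases}
\]

\begin{thm}[Upper bound]\label{upper}
Under $\mathbf C(a,q,r)$, for every $t\ge1$,
\[
\E\,\W_p^p(\nu_t,\nu)\le C\,M^{p/q}\,\mathcal R(t),
\]
where $C$ depends only on $p,q,r,d,a,\Lambda$.
\end{thm}

\begin{thm}[Optimality]\label{lower}
Fix $p,q,r,d,a$.

$(i)$ There are $\Lambda,M,c,t_0>0$ such that, for each $t\ge t_0$, some stationary process satisfies $\mathbf C(a,q,r)$ with constants $\Lambda,M$ and $\E\,\W_p^p(\nu_t,\nu)\ge c\,\mathcal R(t)$.

$(ii)$ For every positive function $\rho(t)=o(\mathcal R(t))$, some stationary process satisfies $\mathbf C(a,q,r)$ and $\limsup_{t\to\infty}\E\,\W_p^p(\nu_t,\nu)/\rho(t)=\infty$.
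\end{thm}

These theorems are proved in Sections~\ref{s5} and~\ref{s6}.

\begin{rem}\label{rk}
\bt For $a=2\gamma$ and $r=q$, the exponent $\kappa\wedge\alpha\eta$ is~\eqref{new}. It is strictly larger than~\eqref{old} whenever $\gamma<\frac12$. For $\gamma=\frac12$, the factor $\frac q{q+1}$ disappears, whereas the term $\frac{q-p}{q+1}$ of~\cite{PP} is sharp.

\noindent\bt If $\mathbf C_{\rm TV}(\gamma)$ holds for all $q$, then $\alpha\eta\to2\gamma$ as $r=q\to\infty$. Hence $\E\,\W_p^p(\nu_t,\nu)$ is $O(\tau(t))$ if $2\gamma>\kappa$, and $O(t^{-2\gamma+\ve})$ for every $\ve>0$ otherwise. The product $2\gamma\kappa$ of~\cite{PP} is replaced by the minimum $2\gamma\wedge\kappa$.

\noindent\bt Optimality refers to the class of processes. A particular process may converge faster thanks to the regularity of its paths and of $\nu$; see~\cite{WWZ,HMT}.
\end{rem}

\subsection{Applications}

\begin{cor}[Markov processes]\label{markov}
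Let $X$ be a right continuous Markov process with $\|P_t(x,\cdot)-\nu\|\le\psi(x)e(t)$ and $\sup_t\E[\psi(X_t)^q+|X_t|^q]<\infty$, where $q>1$. Then $\E\,\W_p^p(\nu_t,\nu)=O(\tau(t))$ in each of the following cases:

$(i)$ $e$ is integrable and $\frac{q-p}{q+1}>\kappa$;

$(ii)$ $e$ decays exponentially and $\eta>\kappa$.
\end{cor}

The moment condition in $(ii)$ is that of independent samples. This case covers the Brownian diffusions of \cite[Theorem~2.11]{PP}.

Next, consider $dX_t=b(X_t)dt+\sigma dB_t^H$, where $B^H$ is a fractional Brownian motion, $\sigma$ is invertible and $X_0$ has all moments. As in \cite[Corollary~2.17]{PP}, assume that $b$ is Lipschitz and that $\langle b(x)-b(y),x-y\rangle$ is at most $-c_0|x-y|^2$ for $|x|,|y|\ge R$ and at most $c_1|x-y|^2$ elsewhere, with $c_0>0$ and $c_1$ small enough. By \cite[Theorems~2.15 and~2.16]{PP}, which build on~\cite{ANPS}, $\mathbf C_{\rm TV}(\gamma)$ then holds for all $q$ and all $2\gamma<1-H$.

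\begin{cor}[Fractional SDEs]\label{frac}
In this setting, $\E\,\W_p^p(\nu_t,\nu)$ is $O(\tau(t))$ if $1-H>\kappa$, in particular for every $H<\frac12$. Otherwise it is $O(t^{-(1-H)+\ve})$ for every $\ve>0$. Moreover, $\E\,\W_1(\nu_t,\nu)\ge ct^{-(1-H)}$ for large $t$.
\end{cor}

The exponent in~\cite{PP} is $(1-H)\kappa$. Ours is $(1-H)\wedge\kappa$, and it is the true exponent of every such equation when $p=1$ and $H\ge\frac12\vee(1-\frac1d)$. Both corollaries are proved in Section~\ref{s5}.

\section{Transport estimates on the cube}\label{s3}

Let $K=[0,1)^d$. Denote by $\Q_\ell$ its partition into dyadic cubes of side $2^{-\ell}$. A dyadic cube $Q$ has side $s_Q$ and volume $|Q|$, and $\Q_j(Q)$ is the set of its descendants of generation $j$. We write $\mu_Q=\mu(\cdot\cap Q)/\mu(Q)$. For finite measures $\mu',\mu$ on $K$, set $\xi=\mu'-\mu$ and
\[
\T(\mu',\mu)=\inf\Big\{\int|x-y|^pd\pi+\|\mu'-\pi_1\|+\|\mu-\pi_2\|\Big\},
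\]
the infimum being over measures $\pi\ge0$ with marginals $\pi_1\le\mu'$, $\pi_2\le\mu$. This cost is symmetric, convex and positively homogeneous. It is comparable to $\W_p^p$ when the masses agree. Moreover,
\begin{equation}\label{Tprop}
\T(\mu',\mu)\ge|\xi(K)|,\qquad |\T(\mu',\mu)-\T(\mu'',\mu)|\le\|\mu'-\mu''\|.
\end{equation}
For the second inequality, multiply $\pi$ by the density of $\pi_1\wedge\mu''$ with respect to $\pi_1$. After equalizing the masses with a Dirac mass, \cite[Lemma~5]{FG} gives
\begin{equation}\label{dyadic}
\T(\mu',\mu)\lesssim\sum_Qs_Q^p\,|\xi(Q)|.
\end{equation}

\subsection{A refinement of the dyadic bound}

When $p>1$, many short moves are cheaper than a long one. They are available wherever $\mu$ is nearly uniform. Fix $0<\ve<(p-1)\wedge\frac12$ and, for $\mu(Q)>0$, set
\[
h_j(Q)=1-\sum_{F\in\Q_j(Q)}\sqrt{\frac{|F|\,\mu(F)}{|Q|\,\mu(Q)}},\qquad
\omega_Q=\sum_{j\ge1}2^{-\ve j}h_j(Q),\qquad
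\Phi_Q(x)=x\Big(1\wedge\frac x{\mu(Q)}\Big)^{\ve}.
\]
Let also $\Delta_Q(\xi)=\sum_{F\in\Q_1(Q)}|\xi(F)|$.

\begin{prop}\label{refined}
Let $p>1$, and assume that $\mu'(Q)=0$ for every dyadic cube with $\mu(Q)=0$. Then
\[
\T(\mu',\mu)\lesssim|\xi(K)|+\sum_{Q:\,\mu(Q)>0}s_Q^p\Big(\omega_Q\Delta_Q(\xi)+\Phi_Q(\Delta_Q(\xi))\Big).
\]
\end{prop}

\begin{proof}
{\sc Step 1} (One generation). Suppose first that $\mu,\mu'$ are probabilities and that $\mu'$ is a mixture of the $\mu_F$, $F\in\Q_1$. Let $x=\frac12\|\xi\|>0$. We claim that
\begin{equation}\label{relay}
\W_{1+\ve}^{1+\ve}(\mu,\mu')\lesssim x(\omega_K+x^\ve).
\end{equation}
Call a cube $F$ balanced if $\frac12\le\mu(F)/|F|\le2$. Since $2h_j(K)=\sum_{F\in\Q_j}(\sqrt{\mu(F)}-\sqrt{|F|})^2$, the unbalanced cubes of $\Q_j$ have total volume $\lesssim h_j(K)$.

Starting from $K$, split a cube into its children as long as they are all balanced and have side at least $2C_0x$, where $C_0=C_0(d)$ is fixed below. If $K$ is not split, then $\omega_K+x^\ve\gtrsim1$ and~\eqref{relay} is trivial. Otherwise we obtain a finite partition of $K$ into balanced cubes of side at least $2C_0x$, called leaves. Each leaf has an unbalanced child or has side less than $4C_0x$. Hence
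\begin{equation}\label{leaves}
\sum_{F\text{ leaf}}|F|\,s_F^\ve\lesssim\omega_K+x^\ve .
\end{equation}

Write $\mu-\mu'=x(\mu^+-\mu^-)$, where the probabilities $\mu^\pm$ are mixtures of the $\mu_F$, $F\in\Q_1$. Then $\mu^\pm=\sum_{F\text{ leaf}}\mu^\pm(F)\mu_F$, and $\mu^\pm(F)\le2^{d+2}|F|$ for every leaf. Let $U^+,U^-$ be independent points with density $\mu^\pm(F)/|F|$ on each leaf $F$. The segment from $U^+$ to $U^-$ visits successively distinct leaves $F_0,\dots,F_l$, and consecutive ones have intersecting closures.

If the segment meets a leaf $F$, one of the points $(1-v)U^++vU^-$, $v\in s_F\mathbb Z\cap[0,1]$, lies within distance $\sqrt d\,s_F$ of $F$. Each of these points has density at most $2^{2d+2}$, because $v\vee(1-v)\ge\frac12$. So $F$ is visited with probability at most $C_0s_F^{d-1}$, which fixes $C_0$. Set
\[
\pi=x\,\E\sum_{i<l}\mu_{F_i}\otimes\mu_{F_{i+1}} .
\]
By telescoping, $\pi_1-\pi_2=\mu-\mu'$. Also $\pi_1\le\mu$, since $xC_0s_F^{d-1}\le|F|/2\le\mu(F)$ for every leaf. Leaving $\mu-\pi_1$ in place therefore completes $\pi$ into a coupling of $\mu$ and $\mu'$. Its cost is $\lesssim x\sum_Fs_F^{d-1}s_F^{1+\ve}$, and~\eqref{relay} follows from~\eqref{leaves}.

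{\sc Step 2} (All generations). In the general case, let $\mu^\ell=\sum_{Q\in\Q_\ell}\mu'(Q)\mu_Q$. On a cube $Q\in\Q_\ell$ with $\mu'(Q)>0$, the normalized restrictions of $\mu^\ell$ and $\mu^{\ell+1}$ are as in Step~1, with
\[
x=\frac12\sum_{F\in\Q_1(Q)}\Big|\frac{\mu'(F)}{\mu'(Q)}-\frac{\mu(F)}{\mu(Q)}\Big|
\le1\wedge\frac{\Delta_Q(\xi)}{\mu(Q)\vee\mu'(Q)} .
\]
So $\mu^\ell$ and $\mu^{\ell+1}$ can be coupled inside $Q$ with $(1+\ve)$-cost $\lesssim s_Q^{1+\ve}(\omega_Q\Delta_Q+\Phi_Q(\Delta_Q))$. Glue these couplings into a measure on sequences $(y_\ell)$. Then $d_\ell=|y_{\ell+1}-y_\ell|\le\sqrt d\,2^{-\ell}$, and $(y_0,\lim y_\ell)$ couples $\mu^0$ and $\mu'$.

Put $\Sigma=\sum_\ell2^{-\ell(p-1-\ve)}d_\ell^{1+\ve}$. Use $d_\ell\lesssim2^{-\ell}$ when $2^{-\ell}\le\Sigma^{1/p}$, and $d_\ell^{1+\ve}\le2^{\ell(p-1-\ve)}\Sigma$ otherwise. Summing the two geometric series gives $(\sum_\ell d_\ell)^p\lesssim\Sigma$. We conclude by integrating this inequality and using~\eqref{Tprop}, since $\|\mu^0-\mu\|=|\xi(K)|$.
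\end{proof}

\subsection{Random perturbations}

Let $m>0$ and $N\ge1$. Given $\mu$, say that a random signed measure $\xi$ has \emph{type $(m,N)$} if there is a deterministic measure $0\le\sigma\le\mu$ with $\|\sigma\|\le m$ such that
\[
\E|\xi|\le C_*\sigma\qquad\text{and, if }N>1,\qquad \E\,\xi(f)^2\le C_*\frac mN\,\sigma(|f|)\ \text{ for all Borel }f\text{ with }|f|\le1 .
\]
Here $C_*$ is an absolute constant, whose value is dictated by Lemma~\ref{split}.

\begin{lem}\label{compact}
Let $p>0$, and let $\mu'$ be a random finite measure on $K$ with mean $\mu$, $\|\mu\|\le\bar m$. Assume that $\mu'-\mu$ is a finite sum of measures $\xi_j$ of type $(w_j,N_j)$, with $w_j\le\bar m$ and $\sum_jw_j\lesssim\bar m$. Then, for every small enough $\ve>0$,
\[
\E\,\T(\mu',\mu)\lesssim\sum_j(\bar m/w_j)^\ve\,w_j\,\tau(N_j).
\]
\end{lem}

\begin{proof}
In each case we reduce to estimating a functional of one term $\xi$, of type $(m,N)$. These functionals are all $\lesssim\|\xi\|$, which settles $N=1$. So let $N>1$.

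\bt\emph{Case $p\ne d/2$ or $d=1$.} The right side of~\eqref{dyadic} is subadditive. By the Cauchy--Schwarz inequality, its mean is
\[
\lesssim m\sum_\ell2^{-p\ell}\big(1\wedge2^{d\ell}/N\big)^{1/2}\lesssim m\,\tau(N).
\]

\bt\emph{Case $p=1$, $d=2$.} We use the Fourier argument of~\cite{BL}. By Kantorovich duality, $\T$ is $\lesssim$ the supremum of $\xi(f)$ over $1$-Lipschitz $f$ with $|f|\le1$, which is subadditive. Extend $f$ to a $2\pi$-periodic function whose $W^{1,\infty}$ norm is $\lesssim1$, and convolve it with a Gaussian of variance $1/N$. Parseval's identity bounds the supremum by a constant times
\[
\frac{\|\xi\|}{\sqrt N}+\Big(\sum_{k\in\mathbb Z^2}\frac{e^{-|k|^2/N}}{1+|k|^2}\,\big|\xi(e^{\mathrm i\langle k,\cdot\rangle})\big|^2\Big)^{1/2}.
\]
Since $\E|\xi(e^{\mathrm i\langle k,\cdot\rangle})|^2\lesssim m^2/N$, the mean is $\lesssim m\,\tau(N)$.

\bt\emph{Case $p=d/2>1$.} Proposition~\ref{refined} applies almost surely, because $\E\mu'=\mu$. The function $\Phi_Q^{1/(1+\ve)}$ is increasing and concave, hence subadditive. H\"older's inequality then gives $\Phi_Q(\sum_jx_j)\lesssim\sum_j(\bar m/w_j)^\ve\Phi_Q(x_j)$. As $\E|\xi(K)|\lesssim m/\sqrt N$, it suffices to prove
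\begin{equation}\label{two}
\sum_Qs_Q^p\,\E\,\Phi_Q(\Delta_Q(\xi))\lesssim\frac m{\sqrt N},\qquad
\sum_Qs_Q^p\,\omega_Q\,\E\Delta_Q(\xi)\lesssim\Big(\frac{\bar m}m\Big)^\ve\frac m{\sqrt N}.
\end{equation}
We have $\E\Delta_Q\lesssim\sigma(Q)$ and $\E\Delta_Q^2\lesssim\frac mN\sigma(Q)$. Using $\sigma\le\mu$,
\[
\E\,\Phi_Q(\Delta_Q)\lesssim\min\Big(\sigma(Q),\ (m/N)^{\frac{1+\ve}2}\sigma(Q)^{\frac{1-\ve}2}\Big).
\]
The first sum in~\eqref{two} is therefore $\lesssim m\sum_\ell2^{-d\ell/2}(1\wedge2^{d\ell}/N)^{(1+\ve)/2}\lesssim m/\sqrt N$.

For the second sum, let $\Psi(Q)=(|Q|\sigma(Q))^{\frac12-\ve}(|Q|\mu(Q))^\ve$. Since $s_Q^p=|Q|^{1/2}$, we have $s_Q^p\,\E\Delta_Q\lesssim\sqrt{m/N}\,\Psi(Q)$. The H\"older and Cauchy--Schwarz inequalities give
\[
\sum_{F\in\Q_j(Q)}\Psi(F)\le\Psi(Q)(1-h_j(Q))^{2\ve}\le\Psi(Q)\big(1-2\ve h_j(Q)\big).
\]
Thus $\Psi_\ell=\sum_{Q\in\Q_\ell}\Psi(Q)$ is non-increasing, and
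\[
2\ve\sum_Qh_j(Q)\Psi(Q)\le\sum_\ell(\Psi_\ell-\Psi_{\ell+j})\le j\Psi_0\le j\,m^{\frac12-\ve}\bar m^\ve .
\]
Multiplying by $2^{-\ve j}$ and summing over $j$ completes the proof of~\eqref{two}.
\end{proof}

\section{Proof of Theorem~\ref{abs}}\label{s4}

We begin with the splitting into time scales.

\begin{lem}\label{split}
Let $\xi=\hat\mu-\mu$. There are random signed measures $G_0,\dots,G_J$ and deterministic measures $\mu\ge\sigma_0\ge\dots\ge\sigma_J\ge0$ such that $\|\sigma_j\|\le m_j$, $\E|\xi-G_j|\le2\sigma_j$ and, for $|f|\le1$,
\[
\E\,G_j(f)^2\lesssim2^{j-J}m_j\,\mu(|f|),\qquad
\E\,(G_{j+1}-G_j)(f)^2\lesssim2^{j-J}m_j\,\sigma_j(|f|),
\]
with absolute constants.
\end{lem}

\begin{proof}
{\sc Step 1} (A variance inequality). For $0\le k<n$ and $0\le i\le J$, let $u_{k,i}$ be real, $\G_k$-measurable and centered given $\G_{k-L_{i+1}}$, with $|u_{k,i}|\le c_i$. Put $S_{k,i}=\sum_{i'\le i}u_{k,i'}$ and $S_{k,-1}=0$. Then
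\[
\Big(\sum_{k,i}u_{k,i}\Big)^2=\sum_i\sum_{k,l}u_{k,i}(S_{l,i}+S_{l,i-1}).
\]
Since $S_{l,i}$ and $S_{l,i-1}$ are $\G_l$-measurable and centered given $\G_{l-L_{i+1}}$, the terms with $|k-l|\ge L_{i+1}$ have mean zero. Hence
\begin{equation}\label{var}
\E\Big(\frac1n\sum_{k,i}u_{k,i}\Big)^2\le\frac8n\Big(\sum_i2^ic_i\Big)\max_i\frac1n\sum_l\E|S_{l,i}|.
\end{equation}

{\sc Step 2} (Truncation). Let $z_{i,j}=z_i(2^{i-j})$. This is non-decreasing in $j$, and $\sum_i2^iz_{i,j}\le2^jm_j$. Let $g^j_{k,i}$ and $b^j_{k,i}$ be obtained respectively from
\[
Y_{k,i}\one_{\{\|Y_{k,i}\|\le z_{i,j}\}}\qquad\text{and}\qquad Y_{k,i}\one_{\{\|Y_{k,i}\|>z_{i,j}\}}
\]
by subtracting the conditional expectation given $\G_{k-L_{i+1}}$. Then $g^j_{k,i}+b^j_{k,i}=Y_{k,i}-Y_{k,i+1}$. As $Y_{k,J+1}=0$, we get
\[
\xi=G'_j+B_j,\qquad G'_j=\frac1n\sum_{k,i}g^j_{k,i},\qquad B_j=\frac1n\sum_{k,i}b^j_{k,i}.
\]
The measures $\beta_j=\frac1n\sum_{k,i}\E\big[|Y_{k,i}|\one_{\{\|Y_{k,i}\|>z_{i,j}\}}\big]$ decrease with $j$ and are absolutely continuous with respect to $\mu$. By the definition of $z_i$, $\|\beta_j\|\le m_j$. Also $\frac1n\sum_{k,i}\E|b^j_{k,i}|\le2\beta_j$.

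Apply~\eqref{var} to $u_{k,i}=g^j_{k,i}(f)$, with $c_i=2z_{i,j}$. Here
\[
S_{l,i}=f(X_l)-\E[f(X_l)|\G_{l-L_{i+1}}]-\sum_{i'\le i}b^j_{l,i'}(f),
\]
so the maximum in~\eqref{var} is at most $2(\mu+\beta_j)(|f|)$. Apply it next to
\[
u_{k,i}=(g^{j+1}_{k,i}-g^j_{k,i})(f)=(b^j_{k,i}-b^{j+1}_{k,i})(f),
\]
with $c_i=4z_{i,j+1}$. The maximum is now at most $4\beta_j(|f|)$. Since $m_{j+1}\le m_j$, we obtain
\begin{equation}\label{var2}
\E\,G'_j(f)^2\lesssim2^{j-J}m_j(\mu+\beta_j)(|f|),\qquad
\E\,(G'_{j+1}-G'_j)(f)^2\lesssim2^{j-J}m_j\,\beta_j(|f|).
\end{equation}

{\sc Step 3} (Localization). The sets $E_j=\{d\beta_j/d\mu\le1\}$ may be taken increasing in $j$. Set $G_j=\one_{E_j}G'_j$ and $\sigma_j=\beta_j\wedge\mu$, which equals $\beta_j$ on $E_j$ and $\mu$ on $E_j^c$. All the claims follow from~\eqref{var2}, the bound $\E|\xi|\le2\mu$ and the identities
\[
\xi-G_j=\one_{E_j}B_j+\one_{E_j^c}\xi,\qquad
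G_{j+1}-G_j=\one_{E_j}(G'_{j+1}-G'_j)+\one_{E_j^c}G_{j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
Let $M=\mu(|\cdot|^q)$, which we may assume finite, and $\tau_j=\tau(2^{J-j})$. We first replace $m_j$ by the geometrically decreasing majorant $w_j=\sum_{l=j}^J2^{\kappa(l-j)/2}m_l$. We have $m_j\le2m_{j+1}$, and $\tau_j\le(1+l-j)2^{-\kappa(l-j)}\tau_l$ for $j\le l$. Therefore
\begin{equation}\label{env}
w_0\ge1,\qquad \tfrac14w_j\le w_{j+1}\le2^{-\kappa/2}w_j,\qquad \sum_jw_j\tau_j^{1/\eta}\lesssim\sum_jm_j\tau_j^{1/\eta}.
\end{equation}
Let $R(v)=\inf\{s\ge0:\mu(|x|>s)\le v\}$ and $R_j=R(w_j)$, so that $R_0=0$. Since $\int_0^\infty R(v)^qdv=M$, the numbers $u_i=R_{i+1}^qw_i$ satisfy $\sum_{i<J}u_i\lesssim M$ by~\eqref{env}.

For $i<J$, the ring $\{R_i<|x|\le R_{i+1}\}$ has $\mu$-mass at most $w_i$. Discard the empty rings. Restrict $\hat\mu$ and $\mu$ to the $i$-th ring, map it into $K$ by a similarity of ratio $1/(4R_{i+1})$, and let $\T_i$ be the cost $\T$ between the images. Use a partial plan in each ring and couple the remaining mass arbitrarily. Since $|x-y|^p\lesssim|x|^p+|y|^p$,
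\[
\W_p^p(\hat\mu,\mu)\lesssim\sum_{i<J}R_{i+1}^p\T_i+\int_{|x|>R_J}|x|^p\,d(\hat\mu+\mu).
\]
By H\"older's inequality, the last term has mean at most $2M^{p/q}w_J^\eta$, and $\tau_J=1$. On the $i$-th ring, write
\[
\xi=G_i+\sum_{j=i}^{J-1}(G_{j+1}-G_j)+(\xi-G_J).
\]
By Lemma~\ref{split}, the restrictions of these terms have types $(w_i,2^{J-i})$, $(w_j,2^{J-j})$ and $(w_J,1)$ respectively. For the first one, $\sigma$ is the restriction of $\mu$. Lemma~\ref{compact}, with $\bar m=w_i$ and $\ve<p/q$, yields
\[
\sum_iR_{i+1}^p\,\E\T_i\lesssim\sum_{i\le j}u_i^{p/q}\Big(\frac{w_j}{w_i}\Big)^{\frac pq-\ve}w_j^\eta\,\tau_j
\lesssim\Big(\sum_iu_i\Big)^{p/q}\Big(\sum_jw_j\tau_j^{1/\eta}\Big)^\eta .
\]
The last step is H\"older's inequality for each fixed value of $j-i$, followed by a geometric summation. We conclude by~\eqref{env}.
\end{proof}

\section{Proof of Theorem~\ref{upper} and of its applications}\label{s5}

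\begin{proof}[Proof of Theorem~\ref{upper}]
{\sc Step 1} (Discretization). By the tower property and Jensen's inequality, $\theta$ is non-increasing. Thus $\theta(u)\le\Lambda u^{-a}$ for $u\ge1$. In particular $\L(X_t)\to\nu$, so $\nu(|\cdot|^q)\le M$.

Let $n=\lfloor t\rfloor$ and $h=t/n\ge1$. Then $\nu_t$ is the average over $v\in[0,1]$ of the empirical measures $\hat\mu$ of $(X_{(k+v)h})_{0\le k<n}$. By convexity, it suffices to bound $\E\,\W_p^p(\hat\mu,\nu)$ uniformly in $v$. The mean $\mu$ of $\hat\mu$ satisfies $\|\mu-\nu\|\le\frac1n\sum_{k<n}\theta(k)\lesssim t^{-a}$. Hence
\[
\W_p^p(\mu,\nu)\lesssim\int|x|^p\,d|\mu-\nu|\lesssim M^{p/q}t^{-a\eta}\le M^{p/q}\mathcal R(t).
\]
It remains to apply Theorem~\ref{abs} with $\G_k=\F_{(k+v)h}$ for $k\ge0$.

{\sc Step 2} (Size of $m_j$). Put $\theta_i=2\theta(L_i)\lesssim2^{-ai}$ and $I_i(x)=\int_0^xz_i$. We have $\int_0^\infty z_i^r=\frac1n\sum_k\E\|Y_{k,i}\|^r\le\theta_i^r$, so that
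\[
I_i(x)\le\min(2x,\ x^{a_*}\theta_i,\ \theta_i).
\]
We sum this over $i$ at $x=2^{i-j}$. If $a\le a_*$, use the second bound for $i\le j$ and the third for $i>j$. If $a>a_*$, use the first for $i\le j/(1+ar)$ and the second otherwise. This gives
\begin{equation}\label{mj}
m_j\lesssim2^{-\alpha j}\quad\text{if }a\ne a_*,\qquad m_j\lesssim(1+j)2^{-\alpha j}\quad\text{if }a=a_*.
\end{equation}
Insert~\eqref{mj} into the sum of Theorem~\ref{abs}. Up to a constant, the resulting sum is bounded by its term $j=0$ if $\alpha\eta>\kappa$, and by its term $j=J$ if $\alpha\eta<\kappa$. This proves the theorem in these two cases.

{\sc Step 3} (The case $\alpha\eta=\kappa$). Now $\tau(2^{J-j})^{1/\eta}\le2^{\alpha j}\tau(2^J)^{1/\eta}$, so we need
\begin{equation}\label{crit}
\sum_{j=0}^J2^{\alpha j}m_j\lesssim(1+J)^\chi .
\end{equation}
For $a\notin\{a_*,1\}$ this follows from~\eqref{mj}. In general, the left side is $\lesssim1+\sum_{i\le J}2^{\alpha i}V_i$, where $V_i=\sum_xx^{-\alpha}I_i(x)$ and $x$ ranges over $\{2^{i-j}:0\le j\le J\}$.

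If $a=a_*$, then $\alpha=1-\frac1r$. Since $I_i(x)/x$ is non-increasing, the H\"older and Hardy inequalities give
\[
V_i\le(1+J)^a\Big(\sum_xx\Big(\frac{I_i(x)}x\Big)^r\Big)^{1/r}
\lesssim(1+J)^a\Big(\int_0^\infty\Big(\frac{I_i(x)}x\Big)^rdx\Big)^{1/r}\lesssim(1+J)^a\theta_i ,
\]
and~\eqref{crit} follows with $\chi=1+a$.

If $a=1$, then $a_*<\alpha=\frac r{r+1}<1$. Splitting the sum at $x=\theta_i^r$ gives $V_i\lesssim\theta_i^{r(1-\alpha)}=\theta_i^\alpha$. Since $\theta$ is integrable and monotone, $\sum_i2^i\theta_i\lesssim1$. By H\"older's inequality, $\sum_{i\le J}(2^i\theta_i)^\alpha\lesssim(1+J)^{1-\alpha}$, which is~\eqref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{markov}]
The Markov property gives $\theta\le Ce$ with $r=q$, so $(i)$ is Theorem~\ref{upper} with $a=1$. In case $(ii)$, $I_i(x)\lesssim x\wedge e^{-c2^i}$ gives $m_j\lesssim(1+j)2^{-j}$. Step~1 gives $\W_p^p(\mu,\nu)=O(t^{-\eta})$, and Theorem~\ref{abs} concludes.
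\end{proof}

\begin{proof}[Proof of Corollary~\ref{frac}]
The upper bounds follow from Remark~\ref{rk}. For the lower bound, the equation reads $\nu_t(b)=(X_t-X_0-\sigma B_t^H)/t$. By the symmetry of $B^H_t$ and the moment bound,
\[
[b]_{\rm Lip}\,\E\,\W_1(\nu_t,\nu)\ge\E|\nu_t(b)-\nu(b)|\ge t^{H-1}\E|\sigma B_1^H|-C/t.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{s6}

\subsection{Independent samples}

There is a probability $\lambda$ on $K$ whose empirical measures $\hat\lambda_N$ satisfy
\begin{equation}\label{iidlow}
\E\,\W_p^p(\hat\lambda_N,\lambda)\gtrsim\tau(N),\qquad N\ge1 .
\end{equation}
This is classical. If $p>d/2$, take the uniform law on two points. Otherwise take Lebesgue measure. Half of its mass lies at distance $\gtrsim N^{-1/d}$ from any given $N$ points, which gives the bound $N^{-p/d}$. For $(p,d)=(1,2)$, \eqref{iidlow} is the theorem of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}.

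For $(p,d)=(\frac12,1)$, let $\psi_Q$ be the tent function of height $1$ on the dyadic interval $Q$. Every finite sum $f=\sum_Q\pm s_Q^{1/2}\psi_Q$ satisfies
\[
|f(x)-f(y)|\lesssim\sum_\ell2^{-\ell/2}(1\wedge2^\ell|x-y|)\lesssim|x-y|^{1/2}.
\]
Comparing second and fourth moments gives $\E|(\hat\lambda_N-\lambda)(\psi_Q)|\gtrsim\sqrt{s_Q/N}$ when $s_Q\ge1/N$. Choosing the best signs for these intervals proves~\eqref{iidlow}.

\subsection{A family of stationary processes}

Let $\Sc\subset\{2,4,8,\dots\}$ be a set of time scales. To each $T\in\Sc$, attach a radius $R_T>0$ and a non-increasing right continuous profile $\varphi_T:\R_+\to[0,1]$. Put
\[
\bar\varphi_T=\frac1T\int_0^\infty\varphi_T(v)e^{-v/T}dv .
\]
We require that $\sum_T\bar\varphi_T\le\frac12$ and that any two radii differ by a factor of at least $4$.

For each $T$, take a Poisson process on $\R$ of intensity $1/T$ with i.i.d.\ marks of law $\lambda$. Let $A^T_s$ be the time elapsed at time $s$ since its last point, and $\zeta^T_s$ the mark of that point. A further Poisson clock of intensity $1$ redraws, at each ring, a family $(U^T_s)_{T\in\Sc}$ of independent uniform variables on $[0,1]$. All these objects are independent, and $(\F_s)$ is their completed natural filtration. Call $T$ \emph{active} at time $s$ if $U_s^T<\varphi_T(A_s^T)$. Set
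\[
X_s=R_T\big((1,\dots,1)+\zeta_s^T\big)\quad\text{for the largest active }T,
\]
and $X_s=0$ if no scale is active. The scale $T$ is active at some time of $[0,1]$ with probability at most $1/T+2\bar\varphi_T$, which is summable. Hence $X$ is well defined, stationary and right continuous. Let $\nu$ be its marginal law.

\begin{lem}\label{model}
Let $D_T(u)=e^{-u/T}\varphi_T(A^T_0+u)$ and $\Theta(u)=\|\sum_TD_T(u)\|_r$. Then
\[
\theta(u)\le2e^{-u}+4\Theta(u),\qquad \nu(|\cdot|^q)\lesssim\sum_T\bar\varphi_TR_T^q .
\]
Moreover, for some $N_0=N_0(p,d)$ and all $t>0$,
\begin{equation}\label{low}
\E\,\W_p^p(\nu_t,\nu)\gtrsim\sum_{T\in\Sc,\ T\le t/N_0}R_T^p\,\bar\varphi_T\,\tau(t/T).
\end{equation}
\end{lem}

\begin{proof}
The moment bound is clear. Define the state of $T$ to be its current mark if it is active, and a cemetery point otherwise. At a fixed time the states are independent, with law $\bar\varphi_T\lambda$ on $K$. Given $\F_0$, and given that the clock rings in $(0,u]$, the states at time $u$ are also independent, with law
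\[
D_T(u)\,\delta_{\zeta_0^T}+\big(\bar\varphi_T-\E D_T(u)\big)\lambda\quad\text{on }K.
\]
The two laws of the state of $T$ differ by at most $2(D_T+\E D_T)$ in norm. Summing over $T$ gives the bound on $\theta$.

The cube $R_T((1,\dots,1)+K)$ is at distance at least $R_T/2$ from the origin and from the other such cubes. Let $\nu_t^T$ and $w\lambda$ be the restrictions of $\nu_t$ and $\nu$ to this cube, pulled back to $K$. Here $w=w(T)=\bar\varphi_T\prod_{T'>T}(1-\bar\varphi_{T'})\ge\bar\varphi_T/2$. Restricting a coupling to each cube shows that
\[
\W_p^p(\nu_t,\nu)\gtrsim\sum_TR_T^p\,\T(\nu_t^T,w\lambda).
\]
Fix $T$, and condition on the number $N$ of points of scale $T$ in $(0,t]$ and on their marks. When $N\ge1$, the $N$ subintervals of $(0,t]$ starting at these points have identically distributed lengths. So the conditional mean of $\nu_t^T$ is $w'\hat\lambda_N+w''\lambda$, where $w',w''$ depend only on $N$. The second term comes from the last point before time $0$, and
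\[
\E w''\le\frac1t\int_0^\infty\varphi_T(s)e^{-s/T}ds=\bar\varphi_T\,\frac Tt .
\]
Adding the two inequalities of~\eqref{Tprop} gives $2\T(w'\hat\lambda_N,w\lambda)\ge w\T(\hat\lambda_N,\lambda)$. By Jensen's inequality, \eqref{Tprop} and~\eqref{iidlow},
\[
\E\,\T(\nu_t^T,w\lambda)\ge\bar\varphi_T\big(c\,\E[\tau(N);N\ge1]-T/t\big).
\]
Since $N$ is Poisson with mean $t/T$, this is $\gtrsim\bar\varphi_T\,\tau(t/T)$ once $t/T$ is large enough.
\end{proof}

\subsection{Choice of the parameters}

Let $\Sc$ be a finite subset of $\{T_0,T_0^2,\dots\}$ with $S$ elements, where $T_0$ is a large fixed power of $2$. We choose the profiles so that $\int_0^s\Theta\lesssim s^{1-a}$ for all $s\ge1$, uniformly in $\Sc$. We use the bounds
\[
\E D_T(u)=\frac1T\int_u^\infty\varphi_T(v)e^{-v/T}dv,\qquad \E D_T(u)^r\le\frac1T\int_u^\infty\varphi_T(v)^rdv .
\]

\bt\emph{Case $a<a_*$.} Take $\varphi_T\equiv T^{-a}$. Then $\bar\varphi_T=T^{-\alpha}$ and $\Theta(u)=\sum_TT^{-a}e^{-u/T}\lesssim u^{-a}$.

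\bt\emph{Case $a_*<a<1$.} Take $\varphi_T=\one_{[0,l_T)}$ with $l_T=T^{1-\alpha}$. Then $\bar\varphi_T\asymp T^{-\alpha}$ and
\[
\Theta(u)\le\sum_{T:\,l_T>u}(l_T/T)^{1/r}=\sum_{T:\,l_T>u}l_T^{-a}\lesssim u^{-a}.
\]

\bt\emph{Case $a=1$.} Take $\varphi_T=\one_{[0,l_T)}$ with $l_T=S^{-\alpha}T^{1-\alpha}$. Then $\bar\varphi_T\asymp S^{-\alpha}T^{-\alpha}$ and $\int_0^\infty\Theta\le\sum_Tl_T(l_T/T)^{1/r}=1$.

\bt\emph{Case $a=a_*$.} Take $\varphi_T(v)=S^{-1/r}\min(1,T^{1/r}/v)$. Then $\bar\varphi_T\asymp S^{-1/r}T^{-\alpha}\log T$. Rosenthal's inequality for independent non-negative variables gives
\begin{align*}
\Theta(u)&\lesssim\sum_T\E D_T(u)+\Big(\sum_T\E D_T(u)^r\Big)^{1/r}\\
&\le\int_u^\infty\sum_TT^{-a}e^{-v/T}\frac{dv}v+\Big(\int_u^\infty\frac{dv}{v^r}\Big)^{1/r}\lesssim u^{-a}.
\end{align*}

In all cases, set $R_T=(S\bar\varphi_T)^{-1/q}$. For $T_0$ large, the requirements on the radii and on $\sum_T\bar\varphi_T$ are met. By Lemma~\ref{model}, $\mathbf C(a,q,r)$ holds with constants independent of $\Sc$. If $\max\Sc\le t/N_0$, then
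\[
\E\,\W_p^p(\nu_t,\nu)\gtrsim S^{-p/q}\sum_{T\in\Sc}\bar\varphi_T^{\,\eta}\,\tau(t/T).
\]

\begin{proof}[Proof of $(i)$]
For large $t$, choose $\Sc=\Sc(t)$ as follows. If $\alpha\eta>\kappa$, take $\Sc=\{T_0\}$. If $\alpha\eta<\kappa$, let $\Sc$ consist of the largest power of $T_0$ below $t/N_0$. In both cases the last display is $\asymp\mathcal R(t)$.

If $\alpha\eta=\kappa$, take all the powers of $T_0$ in $[t^{1/3},t^{2/3}]$. Then $S\asymp\log T\asymp\log(t/T)\asymp\log t$, and $\bar\varphi_T\asymp S^{\chi-1}T^{-\alpha}$ in each of the four cases above. The lower bound is therefore of order
\[
S^{1-p/q}\,S^{(\chi-1)\eta}\,\tau(t)=S^{\chi\eta}\,\tau(t)\asymp\mathcal R(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(ii)$]
If $\alpha\eta>\kappa$, the process in $(i)$ does not depend on $t$, and we are done. Otherwise, the smallest scale and the smallest radius of $\Sc(t)$ tend to infinity with $t$. Choose $t_1<t_2<\cdots$ growing so fast that the sets $\Sc(t_k)$ are disjoint, any two of their radii differ by a factor of at least $4$, and $\rho(t_k)\le4^{-k}\mathcal R(t_k)$.

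Take the union of these sets. Keep the radii, and multiply the profiles of $\Sc(t_k)$ by $2^{-k}$. By Lemma~\ref{model} and Minkowski's inequality, the resulting process satisfies $\mathbf C(a,q,r)$. By~\eqref{low},
\[
\E\,\W_p^p(\nu_{t_k},\nu)\gtrsim2^{-k}\mathcal R(t_k)\ge2^k\rho(t_k).\qedhere
\]
\end{proof}

\end{document}
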